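# Quantum noncommutative ABJM theory: the commutative limit to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize noncommutative ABJM theory with gauge group $\mathrm U(N)_\kappa\times\mathrm U(\hat N)_{-\kappa}$ in the light-cone gauge. We show that at every order of perturbation theory, and at non-exceptional Euclidean momenta, the Green functions of the propagating fields are sums of integrals that converge absolutely in both the UV and the IR. These functions are bounded uniformly in $\theta^{\mu\nu}$ and differ from those of the ordinary theory by $O(|\theta|^\beta)$ for every $\beta<1/2$. Finiteness and the commutative limit also hold for the transverse gauge fields and for a family of gauge-invariant correlators. Earlier results were confined to one loop and to $\mathrm U(1)_\kappa\times\mathrm U(1)_{-\kappa}$.

**Keywords:** Non-commutative geometry, Extended supersymmetry, Chern–Simons theories

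## 1 Introduction

ABJM theory [1] is the $\mathcal N=6$ Chern–Simons–matter theory of M2-branes on $\mathbb C^4/\mathbb Z_\kappa$. Its Moyal deformation, NCABJM theory, was constructed by Martin, Trampetić and You [2]. The deformation keeps all the Poincaré supersymmetries and is a candidate dual of the supergravity background of [3].

Because of UV/IR mixing [4], a noncommutative quantum theory need not return to the ordinary one as $\theta^{\mu\nu}\to0$. For the group $\mathrm U(1)_\kappa\times\mathrm U(1)_{-\kappa}$ in the Landau gauge, Ref. [2] showed that the one-loop 1PI two- and three-point functions are UV finite and have the ordinary functions as their limits. The same authors recently completed the one-loop analysis with the four- and six-point functions [5]. Ref. [2] asks whether these properties persist at every order and for higher ranks. We know of no result beyond one loop.

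The closest all-order results concern other theories. Ordinary ABJM theory is UV finite in the background field method in $\mathcal N=3$ harmonic superspace [6]. Hanada and Shimada [7] used the light-cone finiteness proofs of [8] to establish the commutative limit of four-dimensional $\mathcal N=4$ super Yang–Mills theory. They assume an IR cutoff, and they point out that light-cone power counting must treat longitudinal and transverse regions separately. We follow their strategy of proving absolute convergence. We also borrow from [9, 10] the idea of writing the light-cone Hamiltonian as the square of a dynamical supercharge.

A change of gauge is unavoidable. In the Landau gauge, the $N^2$ term of the two-loop scalar self-energy of ABJM theory has a UV pole [11]. That term is planar, so it is the same in the noncommutative theory [12]. The one-loop statements of [2, 5] therefore cannot hold in that gauge for all orders and ranks.

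The purpose of this paper is to prove them in the light-cone gauge. Write a Euclidean momentum with energy $p_3$ as
$$z=p_1+ip_3,\qquad u=p_2,\qquad p^2=|z|^2+u^2. \tag{1.1}$$
Call two or more external momenta *non-exceptional* if no nonempty proper subset of their $z$'s sums to zero. Our main result is the following.

*Let $\mathcal G_\theta$ be the contribution of any fixed order in $1/\kappa$ to a connected or 1PI Green function of the scalars and the propagating fermions, for any $N$ and $\hat N$, at non-exceptional momenta. Then $\mathcal G_\theta$ is a finite sum of absolutely convergent integrals, and for every $0<\beta<1/2$,*
$$|\mathcal G_\theta|\le C,\qquad |\mathcal G_\theta-\mathcal G_0|\le C\,|\theta|^\beta. \tag{1.2}$$
*Here $\mathcal G_0$ is the Green function of the ordinary theory in the same gauge, and $C$ is independent of $\theta$ and locally bounded in the momenta. The same holds, with some $\beta>0$, for connected functions that contain any number of transverse gauge fields and $\mathrm{SU}(4)$-traceless scalar bilinears.*

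No UV regulator, IR cutoff or counterterm is used.

The paper is organized as follows. Section 2 describes the classical theory and section 3 its Feynman rules. Section 4 proves an inequality that captures the supersymmetric cancellations in all nested subgraphs at once. Section 5 carries out the power counting and proves (1.2). Section 6 treats gauge fields and bilinears. The algebra is collected in two appendices. Throughout, $C$ denotes a constant that does not depend on $\theta$ or on the loop momenta.

## 2 Classical NCABJM field theory in the light-cone gauge

### 2.1 Elimination of the non-propagating fields

The action [2] is the $\mathrm{SU}(4)$-invariant action of [13] with Moyal products:
$$S=S_{\rm CS}[A]-S_{\rm CS}[\hat A]+\frac{\kappa}{2\pi}\int d^3x\,\mathrm{tr}\big(-D^\mu X^A\star D_\mu X_A+i\bar\Psi_A\star\gamma^\mu D_\mu\Psi^A\big)+S_4+S_6. \tag{2.1}$$
The fields $X_A$ and $\Psi^A$ are $N\times\hat N$ matrices, $S_4$ contains the Yukawa terms, and $S_6$ is the sextic potential. As in [2], only $\theta^{12}$ is nonzero.

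Set $x^\pm=(x^0\pm x^1)/\sqrt2$, $x^\perp=x^2$ and $A_-=\hat A_-=0$. The ghosts decouple and the cubic Chern–Simons terms vanish. The fields $A_+$ and $\hat A_+$ occur linearly and impose
$$\partial_-A_\perp\propto J_-,\qquad \partial_-\hat A_\perp\propto\hat J_-. \tag{2.2}$$
These currents are bilinear in $X$ and in the one-component fermion $\psi=\gamma^+\Psi$. The other component of $\Psi$ has a Gaussian action with the field-independent kernel $\partial_-$. Eliminating it and the gauge fields leaves a theory of $X$ and $\psi$ with quartic and sextic interactions $H_4$ and $H_6$.

These steps use only associativity, the Leibniz rule and the cyclicity of $\int\mathrm{tr}$. Each vertex is therefore a colour-ordered vertex of the ordinary theory, multiplied by its colour trace and its Moyal phase. Identities between colour-ordered vertices may thus be derived at $\theta=0$ and at large ranks, where differently ordered traces are independent.

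### 2.2 Kinematical supersymmetry transformations

The six supersymmetries with $\gamma^+\epsilon^a=0$ preserve the gauge and act linearly:
$$\delta X_A\propto\epsilon^a\Gamma^a_{AB}\psi^B,\qquad \delta\psi^A\propto\epsilon^a\tilde\Gamma^{aAB}\partial_-X_B .$$
Let $z$ denote $p_-$, normalized so that it becomes (1.1) after Wick rotation, and choose a root $\lambda=\sqrt z$. Collect the fields into $\Phi=(X_A,\psi^A/\lambda)$, with values in $\mathcal H=\mathbb C^{4|4}$. Their adjoints form $\bar\Phi$, with values in the dual space.

After constant rescalings, the propagator is $1/p^2$ times the identity, and the supercharges are
$$q^a=\lambda\Sigma^a,\qquad \Sigma^a=\begin{pmatrix}0&\Gamma^a\\ \tilde\Gamma^a&0\end{pmatrix},\qquad \{\Sigma^a,\Sigma^b\}=2\delta^{ab}. \tag{2.3}$$
The 64 ordered products $\Sigma^I$, $I\subset\{1,\dots,6\}$, form a basis of $\mathrm{End}\,\mathcal H$. The grading $F=\mathrm{diag}(1,-1)$ equals $\Sigma^1\cdots\Sigma^6$ up to a phase.

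A vertex is a tensor with one index for each half-line $h$ attached to it. Let $q^a_h$ act on that index. All tensor products are graded, so
$$\{q_h^a,q_{h'}^b\}=2z_h\,\delta^{ab}\delta_{hh'},\qquad \|q_h^a\|=|z_h|^{1/2}, \tag{2.4}$$
where $z_h$ is the momentum leaving the vertex along $h$. A tensor is *invariant* if $\sum_hq_h^a$ annihilates it for every $a$.

The fields $\Phi$ and $\bar\Phi$ alternate in a trace. A *pair* of adjacent legs therefore has one incoming and one outgoing line, with roots $\lambda_1$ and $\lambda_2$. A tensor on the pair is a matrix $B$, on which
$$q^aB=\lambda_2\Sigma^aB-(-1)^{|B|}\lambda_1B\Sigma^a.$$
Define
$$\sigma=\lambda_2+\lambda_1,\qquad\delta=\lambda_2-\lambda_1,\qquad P=\sigma\delta=z_2-z_1,\qquad m=\max(|z_1|,|z_2|).$$
Then
$$q^a\Sigma^I=\delta\,\Sigma^a\Sigma^I\quad(a\notin I),\qquad q^a\Sigma^I=\sigma\,\Sigma^a\Sigma^I\quad(a\in I). \tag{2.5}$$
Reversing the sign of a root is the unitary change of basis $F$ on that leg. For each pair we may therefore assume $|\delta|\le|\sigma|$, which gives
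$$|\delta|^2\le|P|\le|\sigma|^2,\qquad m\le|\sigma|^2\le4m. \tag{2.6}$$

We shall need two particular matrices:
$$\begin{aligned}J&=\mathrm{diag}(z_1+z_2,\,2\lambda_1\lambda_2)=\tfrac12(\sigma^2+\delta^2F),\\ \rho&=\mathrm{diag}(\lambda_1,\lambda_2)\,\Sigma^6=\tfrac12(\sigma-\delta F)\Sigma^6.\end{aligned}\tag{2.7}$$
The first is the kernel of the currents in (2.2).

### 2.3 The dynamical supercharge and the interactions

Let $Q=Q_2+Q_4$ be the dynamical supercharge with index $a=6$, split into its quadratic and quartic parts. A colour-ordered quartic vertex has two *channels*, that is, two ways of dividing its legs into adjacent pairs. Primes will refer to the second pair, so $P'=-P$.

Appendix A shows that $Q_4$ is an odd invariant tensor of the form
$$Q_4=\sum_{c=1,2}g_c\,\frac{\rho J'-J\rho'}{P}\bigg|_{\text{channel }c}+Y, \tag{2.8}$$
where the $g_c$ are constants and $Y$ is linear in the four roots. It also shows that, up to constant factors,
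$$H_4=\mathcal MQ_4,\qquad \mathcal M=\sum_h\frac{u_h}{z_h}\,q_h^6,\qquad H_6=Q_4\,\frac1z\,Q_4. \tag{2.9}$$
In $H_6$, one leg of each $Q_4$ is joined by a *contact line*, which carries $1/z$ times the identity of $\mathcal H$.

## 3 Feynman rules of the $\mathrm U(N)_\kappa\times\mathrm U(\hat N)_{-\kappa}$ theory

### 3.1 Supergraphs

We use the Mandelstam–Leibbrandt prescription [8, 14]. It permits Wick rotation and turns $1/p_-$ into $1/z$ with complex $z$, as is customary in Chern–Simons–matter theories [15]. The Moyal phases do not contain the energy and are unaffected.

By (2.9), perturbation theory is a sum over four-valent ribbon graphs, which we call supergraphs. Each vertex is $H_4$ or $Q_4$. Each $Q_4$ has exactly one contact line, which ends on another $Q_4$, and all other internal lines are propagators. Propagators, contact lines and external $\Phi,\bar\Phi$ legs are called *matter lines*.

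Apart from its colour and numerical factors, an amputated supergraph equals
$$\int\prod_i d^3\ell_i\;e^{i\phi_\theta}\,\mathcal I(\ell,p). \tag{3.1}$$
The phase $\phi_\theta$ is real, linear in $\theta$ and quadratic in the momenta. It is the same for all eight components on a line. The function $\mathcal I$ includes the sum over those components and does not depend on $\theta$.

### 3.2 Resolution of the quartic vertices

To control the poles in (2.8), we open them into lines while keeping the supersymmetry manifest. Appendix B constructs a decomposition
$$Q_4=R+g_1\mathcal E_1+g_2\mathcal E_2 \tag{3.2}$$
into invariant tensors with the following properties.

**(a)** If $m_{(1)}\ge\dots\ge m_{(4)}$ are the moduli $|z_h|$ of the four legs, then $\|R\|\le C\,m_{(1)}\,m_{(3)}^{-1/2}$.

**(b)** Each *exchange term* $\mathcal E$ consists of two invariant cubic vertices joined by a *gauge line*. This line has momentum $z=P$ and carries a 64-dimensional representation of (2.4). The cubic vertices have norms at most $Cm$ and $Cm'$. The line is an invariant bilinear form of norm at most $C|P|^{-3/2}$.

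**(c)** The terms $\mathcal MR$ and $\mathcal M\mathcal E$ of $H_4$ have the same structure. The bounds for $R$ and for the gauge line are multiplied by $\sum_h|u_h|\,|z_h|^{-1/2}$, summed over the four matter legs.

### 3.3 Tadpoles

At non-exceptional external momenta, a channel momentum vanishes identically only if one pair closes on a subgraph without external legs. That subgraph may be a single line. We call such supergraphs *tadpoles*.

In a tadpole, $1/\partial_-$ needs a zero-mode prescription. As usual we discard the exchange of a zero-momentum gauge line, which here means omitting $\mathcal E$ in that channel. This is also the prescription by continuity. Appendix B shows that as $P\to0$ the tensor $R$ has a finite limit, while the supertraces of $\mathcal E$ and $\mathcal M\mathcal E$ over one pair tend to zero.

All tadpoles then vanish before integration. At $P=0$ we have $\delta=0$, and (2.5) shows that the only invariant matrices are multiples of the identity. The closed subgraph is such a matrix. Contracting it with the rest of $Q_4$ leaves an odd invariant matrix on the other pair, which must be zero.

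At an $H_4$ vertex, the part of $\mathcal M$ acting on the closed pair is $(u/z)q^6$, and the contraction annihilates it. The remaining part of $\mathcal M$ acts on the zero just found.

From now on supergraphs are not tadpoles. In particular, no line joins a vertex to itself.

## 4 Supersymmetric cancellations in an arbitrary graph

In superspace, a supergraph reduces to a single Grassmann integral [16]. We need a quantitative form of this fact that applies to all nested subgraphs simultaneously.

Consider a connected graph with external legs. Suppose that its vertex tensors $V_v$, and the bilinear forms $\Delta_e$ on its internal lines, are invariant under $q^1,\dots,q^k$. Write $V=\bigotimes V_v$ and $\Delta=\bigotimes\Delta_e$, so that the contracted graph is $\Delta V$.

Assign the scale $r_e=|z_e|$ to matter lines and $r_e=|z_e|/2$ to gauge lines. Let $m_v$ be the largest scale at $v$. Let $Z_s$ consist of the lines with $r_e>s$, external legs included, together with their vertices. Let $n(s)$ count the components of $Z_s$ that contain no external leg. We claim that
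$$\|\Delta V\|\le C\prod_v\|V_v\|\prod_e\|\Delta_e\|\;\exp\Big(-\frac k2\int_0^\infty n(s)\frac{ds}{s}\Big). \tag{4.1}$$

*Extracting the supercharges.* Put $q_v^a=\sum_{h\in v}q_h^a$. By (2.4) and momentum conservation, all the $q_v^a$ anticommute and square to zero.

At each vertex choose a half-line $h$ of largest scale, and set $\vartheta_v^a=q_h^a/2z_h$. Then $\{q_v^a,\vartheta_v^b\}=\delta^{ab}$. Since $q_v^aV_v=0$, it follows that
$$V_v=q_v^1\cdots q_v^k\,W_v,\qquad W_v=\vartheta_v^k\cdots\vartheta_v^1V_v,\qquad \|W_v\|\le m_v^{-k/2}\|V_v\|. \tag{4.2}$$

*Changing basis along a tree.* Join all external legs to a new root vertex, and choose a spanning tree that maximizes the sum of the scales. For each $v$, let $e(v)$ be the tree line leading from $v$ towards the root, and let $S_v$ consist of $v$ and its descendants. By maximality, every line leaving $S_v$ has scale at most $r_{e(v)}$.

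Define $q_S^a=\sum_{w\in S}q_w^a$. The passage from the $q^a_v$ to the $q^a_{S_v}$ is triangular with unit diagonal. Since the operators anticommute,
$$\prod_vq_v^a=\prod_vq_{S_v}^a,\qquad\text{and hence}\qquad \Delta V=\pm\,\Delta\prod_{v,a}q^a_{S_v}\bigotimes_vW_v. \tag{4.3}$$

*Removing the internal lines.* Order the factors in (4.3) so that larger sets stand to the left. Split $q_S^a=q_{S,\rm in}^a+q_{S,\partial}^a$. The first part is the sum of $q_h^a+q_{h'}^a$ over the lines $(h,h')$ with both ends in $S$. The second part acts on the lines leaving $S$. Invariance of the lines gives $\Delta\,q^a_{S,\rm in}=0$.

Now work from left to right. Every set $S'$ to the left of $S$ either contains $S$ or is disjoint from it, so a line internal to $S$ never leaves $S'$. Hence $q^a_{S,\rm in}$ anticommutes with all the factors $q^b_{S',\partial}$ already obtained, and is then annihilated by $\Delta$.

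Each factor can thus be replaced by its boundary part, whose norm is at most $Cr_{e(v)}^{1/2}$. Together with (4.2), this gives
$$\|\Delta V\|\le C\prod_v\|V_v\|\prod_e\|\Delta_e\|\prod_v\Big(\frac{r_{e(v)}}{m_v}\Big)^{k/2}. \tag{4.4}$$

*Counting components.* Take a component counted by $n(s)$, and let $v$ be a vertex of it nearest to the root. The line $e(v)$ cannot belong to $Z_s$, so $r_{e(v)}\le s<m_v$. At least $n(s)$ vertices therefore satisfy this inequality. Integrating with $ds/s$ gives
$$\sum_v\log\frac{m_v}{r_{e(v)}}\ge\int_0^\infty n(s)\frac{ds}{s},$$
which proves (4.1). Q.E.D.

For $k=6$, every subgraph with large longitudinal momenta gains three powers of momentum.

As an illustration, take an external scalar pair with $z_1=z_2=z$ and $u_2-u_1=t$. Form the supertrace of $H_4$ over the other pair, of momentum $w$, in the limit $P\to0$. In components there are three contributions: direct gauge exchange, crossed exchange of the other gauge field, and the Yukawa vertex. Up to a common factor they give
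$$\frac{4zt}{w}-2t\,\frac{w+z}{w-z}+2t=-\frac{4z^2t}{w(w-z)} .$$
For $|w|\gg|z|$ and fixed transverse momenta, properties (a) and (c) allow a vertex of size $|w/z|$. Inequality (4.1) reduces this to $|z/w|^2$, which is the behaviour found.

## 5 Power counting and the limit $\theta^{\mu\nu}\to0$

### 5.1 Decomposition into scales

Fix a connected supergraph $G$, and choose one term of (3.2) at each vertex. Let $\tilde G$ be the graph in which the exchange terms are opened into gauge lines.

At each $H_4$ vertex, choose one term of the sum in (c), *mark* the corresponding half-line, and use $|u|\le|p|$. Since $1/|z|=p^{-2}(|p|\,|z|^{-1/2})^2$, a contact line counts as a propagator with both ends marked. Every vertex of $G$ then has exactly one mark. Let $j_e\in\{0,1,2\}$ be the number of marks on $e$.

By (4.1) with $k=6$, $|\mathcal I|$ is bounded by a finite sum of terms
$$C\prod_{\rm matter}r_e^{-j_e/2}|p_e|^{j_e-2}\prod_{\rm gauge}r_e^{-3/2}\prod_{\rm cubic}m\;\prod_{R}\frac{m_{(1)}}{m_{(3)}^{1/2}}\;\exp\Big(-3\int_0^\infty n(s)\frac{ds}s\Big), \tag{5.1}$$
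where the first two products run over internal lines.

We integrate (5.1) by the standard multiscale method [17], with separate longitudinal and transverse scales. Besides $Z_s\subset\tilde G$, let $U_s\subset G$ consist of the matter lines with $|p_e|>s$ and their vertices. Every matter line of $Z_s$ lies in $U_s$. Since $|P|/2\le\min(m,m')$, a gauge line of $Z_s$ meets a matter line of $Z_s$ at both ends.

Divide the integration domain into *cells* in which each $r_e$, and each matter $|p_e|$, lies in a fixed dyadic interval. For the $z$ integrations, use the lines outside a spanning tree of $\tilde G$ that is maximal for the $r_e$. For the $u$ integrations, use the lines outside a spanning tree of $G$ that is maximal for the $|p_e|$. The volume of the cell is then at most $C\prod r_e^2\prod|p_e|$ over these two sets. The numbers of their lines above the scale $s$ are the loop numbers $L(Z_s)$ and $L(U_s)$.

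The integral of (5.1) over a cell is therefore at most
$$C\exp\Big(\int_1^\infty\omega(s)\frac{ds}s+\int_0^1[\omega(s)-\omega(0)]\frac{ds}s\Big), \tag{5.2}$$
where, at any point of the cell,
$$\begin{aligned}\omega(s)={}&2L(Z_s)+L(U_s)-\sum_{e\in U_s}(2-j_e)-\sum_{\text{matter }e\in Z_s}\frac{j_e}2\\&-\sum_{\text{gauge }e\in Z_s}\frac32+\sum_{v\in Z_s}d_v-3n(s).\end{aligned}\tag{5.3}$$
The sums over $e$ involve internal lines only. The exponent $d_v$ is 1 for a cubic vertex. For $R$ it is 1 if one or two legs lie in $Z_s$, and $1/2$ if three or four do.

### 5.2 The degree of a vertex

In (5.3), write each loop number as lines minus vertices plus components, and share each matter line equally between its ends. For a vertex $v$ of $U_s$, define:

- $x$, the number of its matter half-lines in $Z_s$;
- $y$, the number in $U_s$ but not in $Z_s$;
- $g$, equal to 1 if it contains a gauge line of $Z_s$ and to 0 otherwise;
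- $b$, equal to $1/2$ if its mark lies in $Z_s$, to 1 if the mark lies only in $U_s$, and to 0 otherwise.

The share of $v$ in (5.3) is
$$\omega_v=-1+\frac{x-y+g}2+b+\sum(d-2)\;\le\;\frac{x+g-1}2+\sum(d-2). \tag{5.4}$$
The sum runs over those vertices of $\tilde G$ that come from $v$ and belong to $Z_s$. The inequality uses $b-y/2\le1/2$. The possible cases are:

| Vertex | $\sum(d-2)$ | Upper bound on $\omega_v$ |
|---|---|---|
| any type, $x=0$ | $0$ | $-1/2$ |
| $R$, $x=1,2$ | $-1$ | $-1/2$ |
| $R$, $x=3,4$ | $-3/2$ | $(x-4)/2$ |
| exchange, one cubic vertex in $Z_s$ (so $x\le2$, $g=0$) | $-1$ | $-1/2$ |
| exchange, both cubic vertices in $Z_s$ | $-2$ | $(x+g-5)/2$ |

Call $v$ *full* if all its lines, including any gauge line, lie in $Z_s$, and *partial* otherwise. We have shown that
$$\omega_v=0\quad\text{if }v\text{ is full},\qquad\omega_v\le-\tfrac12\quad\text{if }v\text{ is partial}. \tag{5.5}$$

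Let $K$ be a component of $U_s$ without external legs, and suppose that it contains $n_K$ components of $Z_s$. Each of these contributes $2-3=-1$ to (5.3), and $K$ itself contributes 1. The total for $K$ is
$$\omega_K=1-n_K+\sum_{v\in K}\omega_v\le0. \tag{5.6}$$
For $n_K\ge1$ the inequality is immediate. For $n_K=0$ it holds because $K$ has at least two vertices, all of them partial.

### 5.3 Ultraviolet scales

Let $\Lambda$ be the largest of 1 and the matter momenta $|p_e|$. Choose $s_1\ge1$ above all external momenta. For $s>s_1$ no external leg lies in $U_s$, and $\omega(s)=\sum_K\omega_K$.

If $U_s$ has no cycle, momentum conservation gives $\Lambda\le Cs$. So for $s_1<s<\Lambda/C$, some component $K$ contains a cycle. There are two cases.

If $n_K=0$, the cycle has at least two vertices with $x=0$ and $y\ge2$. By (5.4), each has $\omega_v\le-1$. Hence $\omega_K\le-1$.

If $n_K\ge1$, we show that $K$ has at least two partial vertices. A full vertex has no external leg, and all its neighbours lie in $K$. With no partial vertex, $K$ would be the whole of $G$, and $G$ would have no external legs. With exactly one, the other vertices would form a subgraph without external legs attached to that vertex alone. Charge conservation would force the attachment to be through one pair, making $G$ a tadpole. Thus (5.5) again gives $\omega_K\le-1$.

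It follows that
$$\omega(s)\le-1\qquad\text{for }s_1<s<\Lambda/C. \tag{5.7}$$

### 5.4 Infrared scales

Let $\eta$ be the smallest of 1 and the scales $r_e$. For small $s$, all external legs belong to $Z_s$. The external $z$'s entering one component sum to $O(s)$, since every line leaving it has scale at most $s$. Because the momenta are non-exceptional, there is an $s_0\le1$ such that for $s<s_0$ all external legs lie in the same component of $Z_s$.

Let $K_0$ be the corresponding component of $U_s$. Let $n_0$ count the other components of $Z_s$ inside it. The terms due to the external legs and their component are independent of $s$, and every vertex is full at $s=0$. Hence
$$\omega(s)-\omega(0)=-n_0+\sum_{v\in K_0}\omega_v+\sum_{K\ne K_0}\omega_K.$$
If all vertices of $K_0$ are full, then $Z_s=\tilde G$. Otherwise (5.5) and (5.6) make the right-hand side at most $-1/2$. Therefore
$$\omega(s)-\omega(0)\le-\tfrac12\qquad\text{for }\eta<s<s_0. \tag{5.8}$$
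This estimate covers both the massless singularities and the light-cone poles at $z=0$, $u\neq0$.

### 5.5 The commutative limit

The integrands in (5.2) vanish for $s>\Lambda$ and for $s<\eta$. The scales not covered by (5.7) and (5.8) occupy intervals of bounded logarithmic length. Each cell therefore contributes at most $C\Lambda^{-1}\eta^{1/2}$.

The number of cells with given dyadic values of $\Lambda$ and $\eta$ is polynomial in $\log(\Lambda/\eta)$. Summing over the cells, we obtain
$$\int\prod_id^3\ell_i\;\Lambda^{2\beta}\,|\mathcal I|<\infty\qquad\text{for }0\le\beta<\tfrac12. \tag{5.9}$$
All constants can be chosen uniformly on compact sets of non-exceptional momenta.

At $\beta=0$, (5.9) gives the absolute convergence of (3.1) and a bound independent of $\theta$. For $\beta>0$ we use
$$|e^{i\phi_\theta}-1|\le2|\phi_\theta|^\beta\le C|\theta|^\beta\Lambda^{2\beta}.$$
Each order contains finitely many supergraphs, and setting $\phi_\theta=0$ in them gives the ordinary theory. This proves (1.2) for the propagating fields. Q.E.D.

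## 6 Correlation functions of $A_\perp$, $\hat A_\perp$ and $X_A\star X^B$

By (2.2), an external transverse gauge field is an insertion of $J$ divided by the fixed external momentum $P$. The fifteen traceless scalar bilinears have the kernels
$$O=\tfrac12(1+F)\Sigma^a\Sigma^b,\qquad a<b.$$
These are sums of products of two and of four $\Sigma$'s. Both kinds of insertion are two-valent vertices without a mark.

By appendix B.2, each insertion is a component of a cubic vertex that is invariant under $q^1,\dots,q^k$ and has an external gauge line as its third leg. At fixed $P\ne0$, equations (2.5), (2.6) and (B.4), with $|\delta|=|P|/|\sigma|$, bound its norm by $Cm^d$, where
$$d_J=\max(1,\tfrac k2-1),\qquad d_O=\min(2,\tfrac k2). \tag{6.1}$$

For $k=6$ both exponents equal 2, so (5.4) gives $\omega_v=-1+(x-y)/2$. Call an insertion full when $x=2$. Then (5.5), (5.6) and (5.8) hold as before.

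The argument of section 5.3 now gives $\omega(s)\le-1/2$, with one exception. If there are no external matter legs and all internal lines lie in $Z_s$, it gives only $\omega(s)=0$.

In that case we also apply (4.1) with fewer supercharges. With $n_J$ and $n_O$ insertions of the two kinds, the degree at those scales becomes
$$\omega^{(k)}=3-\frac k2+n_J(d_J-2)+n_O(d_O-2).$$
In particular,
$$\omega^{(4)}=1-n_J,\qquad\omega^{(0)}=3-n_J-2n_O. \tag{6.2}$$
One of these is at most $-1$ unless $n_J=n_O=1$. That two-point integrand vanishes, because the Feynman rules are $\mathrm{Spin}(5)$ invariant and $\mathbf{15}=\mathbf{10}+\mathbf5$ contains no singlet.

Both estimates bound the same term of the integrand, so their weighted geometric mean does too. Its degree is $(1-\varepsilon)\omega+\varepsilon\omega^{(k)}$. At all other scales, $\omega^{(k)}$ is bounded by a constant depending only on the graph. For small $\varepsilon>0$, each cell therefore contributes at most $C\Lambda^{-\varepsilon}\eta^\varepsilon$. Section 5.5 then gives (1.2) for $\beta<\varepsilon/2$, which completes the proof of the main result. Q.E.D.

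Since only $\theta^{12}$ is nonzero, the operators
$$\mathcal O_A{}^B(t)=\int d^2x\;\mathrm{tr}\big(X_A\star X^B-\tfrac14\delta_A^B\,X_C\star X^C\big) \tag{6.3}$$
are gauge invariant. Their momenta have $z=ip_3$. Their connected correlators are thus finite and have the ordinary limit at every order, provided no nonempty proper subset of the frequencies sums to zero.

The counting can be compared with two known results. First, $\mathrm{Str}\,J^2=4P^2$, so the one-loop function $\langle A_\perp\hat A_\perp\rangle$ is proportional to
$$\int d^3\ell\,\frac{e^{-i\ell\theta p}}{\ell^2(\ell-p)^2}.$$
This is the integral found in [2] for the mixed polarization tensor.

Second, the singlet $X_AX^A$ has kernel $\frac12(1+F)$, and hence $d=3$ at $k=6$. Our counting then allows a logarithmic divergence, as it must, since this operator has a nonzero anomalous dimension [18].

## 7 Summary and Discussion

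We have shown that in the light-cone gauge the Green functions of $X$, $\psi$, $A_\perp$, $\hat A_\perp$ and the traceless scalar bilinears are finite at every order and for all ranks. They tend to those of the ordinary theory as $\theta^{\mu\nu}\to0$. This answers the question raised in [2] in that gauge. At $\theta=0$, the argument also proves that ordinary ABJ(M) theory is finite supergraph by supergraph.

These functions have no noncommutative IR singularity. The bound (1.2) holds uniformly near non-exceptional points where $\theta^{\mu\nu}p_\nu$ vanishes for some partial sum $p$ of the momenta. Moreover, if $D$ is the canonical dimension, then $\mathcal G_\theta(tp)=t^D\mathcal G_{t^2\theta}(p)$. The ordinary theory is therefore also recovered when all momenta are scaled to zero at fixed $\theta$.

Our statements concern Euclidean light-cone perturbation theory as defined in section 3, and we have not rederived its equivalence with covariant quantization. They do not cover on-shell amplitudes, external $A_+$, $\hat A_+$ or non-propagating fermion legs, or convergence of the perturbative series. We do not claim that the exponent $1/2$ is optimal. The natural next step is to treat operators attached to open Wilson lines, which are needed for a comparison with the gravity dual [3] at nonzero spatial momentum.

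## A Supercharges of the reduced theory

As explained in section 2.1, we may work at $\theta=0$. We use two published facts. The supersymmetry transformations close on shell into translations and gauge transformations [19]. Their Noether current is, by eqs. (78)–(80) of [13],
$$\mathrm{tr}\big[(-\Gamma^a_{AB}\,\gamma\!\cdot\!DX^B+\mathsf N^a_A)\gamma^\mu\Psi^A+(\tilde\Gamma^{aAB}\,\gamma\!\cdot\!DX_B+\mathsf N^{aA})\gamma^\mu\Psi_A\big], \tag{A.1}$$
where $\mathsf N$ is cubic in the scalars and contains no derivatives.

The $+$ component of (A.1) involves only $\psi$, and $D_+$ drops out because $(\gamma^+)^2=0$. The $D_-$ term gives the charges $q^a$. The other spinor component gives, for $a=6$,
$$Q\propto\int dx^-dx^\perp\,\mathrm{tr}\big[\psi_A(\tilde\Gamma^{6AB}D_\perp X_B\pm\mathsf N^{6A})\big]+\text{adjoint}, \tag{A.2}$$
with the gauge fields determined by (2.2). The sign depends on spinor conventions and will not matter.

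The reduced action has the form $\int dx^+[\frac12\Omega(\varphi,\partial_+\varphi)-H]$. Here $\varphi=(\Phi,\bar\Phi)$, and $\Omega$ is the free symplectic form, with kernel $z$. Combine a supersymmetry with the gauge transformation that restores $A_-=\hat A_-=0$. The resulting $\delta\varphi$ contains no $D_+$.

Now let $\epsilon$ depend on $x^+$. The action is gauge invariant and stationary in the eliminated fields, so the reduced action varies by a multiple of $\int dx^+\,\partial_+\epsilon\,Q$. Comparing the terms that contain $\partial_+\varphi$ gives $\Omega(\delta\varphi,\cdot)\propto\epsilon\,dQ$. Thus $Q$ generates the transformation through the free Poisson bracket.

A gauge parameter that appears in the closure of these transformations is annihilated by $\partial_-$. It therefore vanishes at generic momenta, and
$$\{q^a,Q\}\propto\delta^{a6}\,\mathcal P_\perp,\qquad\{Q,Q\}\propto H. \tag{A.3}$$
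The transverse momentum $\mathcal P_\perp$ is quadratic in the fields, so the quartic part of the first relation says that $Q_4$ is invariant.

The quadratic part says that, suitably normalized, $Q_2$ generates an odd matrix $B$ with $\{q^a,B\}=2u\,\delta^{a6}$. One solution is $B=(u/z)q^6$. It is the only one, since no nonzero odd matrix anticommutes with all the $\Sigma^a$. The second relation in (A.3) now gives (2.9), because the bracket joins two legs with the kernel $1/z$.

The kernel of $Q_2$ is $zB=u\lambda\Sigma^6$, where $\lambda$ belongs to the fermion leg. Replacing $\partial_\perp$ by $D_\perp$ therefore couples the gauge fields to the matrix $\rho$ of (2.7). By (2.2), $A_\perp$ and $\hat A_\perp$ give the two channel terms of (2.8). The antisymmetry of $\partial_-^{-1}$ fixes the relative sign within each term. The $\psi\,\mathsf N$ terms give $Y$.

All these identities are rational in the roots and transverse momenta, so they remain valid for complex $z$.

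## B The exchange terms

### B.1 Invariant completion of the pole

On the two pairs of a channel, the matrices $\Sigma^a$ and $\Sigma'^b$ anticommute. Put $\tau=P/\sigma\sigma'$, so that $|\tau|\le1$ by (2.6). From (2.5), with no sum over $a$,
$$\begin{aligned}(q^a+q'^a)(1+\tau\Sigma^a\Sigma'^a)&=(\delta-\tau\sigma')\Sigma^a+(\delta'+\tau\sigma)\Sigma'^a=0,\\(q^6+q'^6)(\delta\Sigma^6+\delta'\Sigma'^6)&=P+P'=0.\end{aligned}$$
Consequently
$$\mathcal E=\frac{\sigma^2\sigma'^2}{4P^2}\,(\delta\Sigma^6+\delta'\Sigma'^6)\prod_{a=1}^5(1+\tau\Sigma^a\Sigma'^a) \tag{B.1}$$
is invariant. So is the remainder $R$ defined by (3.2).

From (2.7),
$$\frac{\rho J'}P=\frac{\sigma\sigma'^2}{4P}\Sigma^6-\frac{\sigma'^2}{4\sigma}F\Sigma^6-\frac{\delta'}{2\sigma'}\rho F'. \tag{B.2}$$
The term $-J\rho'/P$ is obtained by interchanging the pairs. The two pole terms add up to the part of (B.1) that contains no $\tau$. The terms of (B.1) that do contain $\tau$ are bounded by $C(|\sigma|+|\sigma'|)$. Hence
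$$\Big\|\frac{\rho J'-J\rho'}P-\mathcal E\Big\|\le C\Big(\frac{|\sigma|^2}{|\sigma'|}+\frac{|\sigma'|^2}{|\sigma|}\Big),$$
and the difference has a finite limit as $P\to0$. Since $\min(m,m')\ge m_{(3)}$ and $\|Y\|\le Cm_{(1)}^{1/2}$, this proves (a).

The operator $\mathcal M$ anticommutes with the total supercharges because $\sum_hu_h=0$. Put $\mu_i=u_i/\lambda_i$. On a pair, $\mathcal M$ acts as in (2.5) for $a=6$, with $\sigma$ and $\delta$ replaced by $\mu_2+\mu_1$ and $\mu_2-\mu_1$. It therefore turns $\delta\Sigma^6+\delta'\Sigma'^6$ into $\alpha+\alpha'\Sigma^6\Sigma'^6$, where
$$\alpha=\delta(\mu_1+\mu_2)+\delta'(\mu_1'+\mu_2').$$
Invariance forces $\alpha'=\tau\alpha$. Thus
$$\mathcal M\mathcal E=\frac{\sigma^2\sigma'^2\alpha}{4P^2}\prod_{a=1}^6(1+\tau\Sigma^a\Sigma'^a),\qquad|\alpha|\le|P|^{1/2}\sum_h|\mu_h|. \tag{B.3}$$

The supertrace over one pair selects the product of all six $\Sigma$'s. It is $O(P^4)$ for (B.1) and $O(P^5)$ for (B.3), as used in section 3.3.

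### B.2 Cubic vertices and the gauge line

Let $\mathcal W$ be the Clifford algebra generated by $q^1,\dots,q^k$ with $\{q^a,q^b\}=2P\delta^{ab}$. Declare the elements $e_I=|P|^{-|I|/2}q^I$ to be orthonormal. Left multiplication by $q^a$ then has norm $|P|^{1/2}$.

For any even matrix $B$ on a pair, the map $e_I\mapsto|P|^{-|I|/2}q^IB$ intertwines the supercharges. It is therefore an invariant cubic vertex $V_B\in\mathrm{End}\,\mathcal H\otimes\mathcal W^*$. Its $I=\emptyset$ component is $B$, and
$$\|V_B\|\le C\max_I|P|^{-|I|/2}\|q^IB\|. \tag{B.4}$$
For $k=6$ and $B=\sigma^2\mathbb 1$, equations (2.5) and (2.6) give $\|V_B\|\le Cm$.

Let $\Pi^a=1-q^aq'^a/P$. Since $(q^a)^2=P=-(q'^a)^2$, we have $(q^a+q'^a)\Pi^a=0$. On products that contain neither $\Sigma^a$ nor $\Sigma'^a$, the operator $\Pi^a$ is multiplication by $1+\tau\Sigma^a\Sigma'^a$.

Hence (B.1) and (B.3) are obtained by contracting $V_{\sigma^2}$ and $V_{\sigma'^2}$ with the respective tensors
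$$\frac{q^6+q'^6}{4P^2}\,\Pi^1\cdots\Pi^5\,(e_\emptyset\otimes e_\emptyset'),\qquad\frac{\alpha}{4P^2}\,\Pi^1\cdots\Pi^6\,(e_\emptyset\otimes e'_\emptyset).$$
Both are invariant. Since $\|\Pi^a\|\le2$, their norms are at most $C|P|^{-3/2}$ and $C|P|^{-3/2}\sum_h|\mu_h|$. Together with $\|\mathcal M\|\le\sum_h|\mu_h|$, this proves (b) and (c).
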